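\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hH}{\widehat{\mathbf{H}}}
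\newcommand{\IO}{\widehat{I\Omega}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\clo}{\mathrm{clo}}
\newcommand{\Ori}{\mathrm{Ori}}
\newcommand{\Mfd}{\mathrm{Mfd}}
\newcommand{\hBord}{h\mathrm{Bord}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Twisted pushforwards and the Anderson dual]{Twisted differential pushforwards and the Anderson dual to bordism theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamashita computed the deformation classes of the invertible theories defined by differential pushforwards, for a multiplicative genus with values in a rationally even ring spectrum and under a condition on the degree.
We prove such a formula for twisted cohomology theories and arbitrary sheaves of background fields, with no multiplicativity, evenness or degree assumption.
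We also show that all orientations over a given background admit differential refinements if and only if the background satisfies a de Rham theorem, and we verify this for connections and for iterated structures of Green--Schwarz type.
The examples include twisted string structures and twisted $K$-theory with non-torsion twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the invertible field theories whose partition functions are pushforwards in differential cohomology.
Freed and Hopkins \cite[Conjecture 8.37]{FH21} proposed that deformation classes of invertible theories on $G$-manifolds form the Anderson dual $I\Omega^G$ to $G$-bordism.
Yamashita and Yonekura \cite{YY} built a differential extension $\widehat{I\Omega^G_\dR}$ whose elements are pairs $(\omega,h)$, a characteristic form and an $\R/\Z$-valued partition function.
The deformation class of such a pair is written $I(\omega,h)$.

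We first recall the theorem to be improved.
Let $G=\{G_d\}$ be a multiplicative sequence of compact structure groups and $\mathcal G\colon MTG\to E$ a map of ring spectra.
Suppose that $E$ is rationally even and that $E^{1-n}(\pt)\otimes\R=0$.
Using differential pushforwards, Yamashita \cite{Y2} defines a transformation
$\Phi_{\mathcal G}\colon \widehat E^k(X)\otimes IE^n(\pt)\to(\widehat{I\Omega^G_\dR})^{k+n}(X)$.
Her main theorem identifies $I(\Phi_{\mathcal G}(\widehat e\otimes\beta))$ with
\begin{align}\label{eq_old}
X^+\wedge MTG\xrightarrow{e\wedge\mathcal G}\Sigma^kE\wedge E\xrightarrow{\mathrm{multi}}\Sigma^kE\xrightarrow{\beta}\Sigma^{k+n}I\Z .
\end{align}

Later work has needed more than this setting offers.
Tachikawa and Yamashita \cite[Appendix F]{TY} extend the differential model to string structures and their twisted versions, in their study of $\mathrm{TMF}$.
Han and Li \cite{HL} extend it to twisted $\mathrm{Spin}^c$-structures, and define an anomaly map on twisted differential $K$-theory by eta invariants.
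Both treat particular structures and particular spectra.
Here we treat all of them at once, and remove the hypotheses of \cite{Y2} in the process.

The setting is as follows; precise definitions are in Section \ref{sec_prelim}.
A \emph{background} is a sheaf of spaces $\cB$ on manifolds, with a stable vector bundle $\xi$ of rank zero on its homotopy type $|\cB|$.
It has a Thom spectrum $MT\cB=|\cB|^{-\xi}$, a group $\IO{}^m(\cB)$ of pairs $(\omega,h)$, and a deformation class map $I\colon\IO{}^m(\cB)\to[MT\cB,\Sigma^mI\Z]$.
We are given
\begin{itemize}
\item a map $q\colon\cB\to\cT$ to another sheaf, the sheaf of twists;
\item a local system of spectra $E$ on $|\cT|$, with a differential refinement $\widehat E$;
\item a spectrum $F$ and an \emph{orientation}, meaning any map $\mu\colon q^*E\to S^\xi\wedge F$ of local systems on $|\cB|$, with a differential refinement $\widehat\mu$.
\end{itemize}
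For a manifold or sheaf $X$ over $\cT$, put $\cB_X=X\times_\cT\cB$.
A twisted class $e\in E^k(X)$ gives a map $\mu(e)\colon MT\cB_X\to\Sigma^kF$.
The case of \cite{Y2} is $\cT=\pt$, $\cB=B_\nabla G$, $F=E$, where $\mu(e)$ is the composite of the first two arrows in \eqref{eq_old}.

The refinement $\widehat\mu$ defines pushforwards $\widehat E^k(M)\to\widehat F^{k-\dim M}(\pt)$ for closed $\cB$-manifolds $M$.
Let $\widehat{IF}{}^n(\pt)$ be the group of characters of $\widehat F^{1-n}(\pt)$ (Definition \ref{def_char}).
It has a split surjection $I$ onto $IF^n(\pt)$, which is bijective exactly when $F^{1-n}(\pt)\otimes\R=0$.
Applying a character to the pushforward gives a natural transformation
\begin{align}\label{eq_Phi_intro}
\Phi_{\widehat\mu}\colon\widehat E^k(X)\otimes\widehat{IF}{}^n(\pt)\to\IO{}^{k+n}(\cB_X).
\end{align}

\begin{thm}[{=Theorem \ref{thm_main}}]\label{thm_intro_main}
Let $\cB$, $\cT$, $\widehat E$, $F$, $\widehat\mu$, $X$ and the integers $k,n$ be arbitrary.
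Let $\widehat e\in\widehat E^k(X)$ and $\widehat\beta\in\widehat{IF}{}^n(\pt)$ have underlying classes $e$ and $\beta$.
Then $I(\Phi_{\widehat\mu}(\widehat e\otimes\widehat\beta))$ is the composite
\begin{align*}
MT\cB_X\xrightarrow{\mu(e)}\Sigma^kF\xrightarrow{\beta}\Sigma^{k+n}I\Z .
\end{align*}
\end{thm}

Conversely, every element of $\IO{}^m(\cB)$ is a pushforward (Proposition \ref{prop_converse}).

To apply the theorem to topological data, one needs the refinements $\widehat E$ and $\widehat\mu$ to exist.
In \cite{Y2}, rational evenness is used to produce the differential products and Thom classes.
We show that existence is really a condition on the background.
For local systems $L,L'$ of real vector spaces, call $\cB$ \emph{de Rham for $(L,L')$} if the natural differential forms on $\cB$ compute $H^*(|\cB|;\Hom(L,L'))$ (Definition \ref{def_deRham}).
Call a sheaf \emph{standard} if it is obtained from $Z\times B_\nabla G$, with $Z$ a manifold and $G$ any sequence of compact Lie groups, by finitely many times adjoining a differential trivialization of an integral class of degree at least three (Definition \ref{def_GS}).

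\begin{thm}[{=Theorem \ref{thm_exist} and Propositions \ref{prop_standard}, \ref{prop_simplicial}}]\label{thm_intro_exist}
\leavevmode
\begin{enumerate}
\item If $\cT$ is de Rham for all pairs, every local system of spectra on $|\cT|$ has a differential refinement.
\item The following conditions on a background $\cB$ are equivalent.
\begin{enumerate}
\item For every $\widehat E$ over $\cB$ and every $F$, every orientation $E\to S^\xi\wedge F$ has a differential refinement.
\item $\cB$ is de Rham for $(L,\Ori(\xi)\otimes U)$ whenever $L$ is defined over $\Q$ and $U$ is constant.
\end{enumerate}
\item A standard sheaf is de Rham for all pairs on which $\pi_1(BG)$ acts through a finite group.
Every space is the homotopy type of a sheaf which is de Rham for all pairs.
\end{enumerate}
\end{thm}

\begin{ex}[Subsection \ref{subsec_untwisted}]
Formula \eqref{eq_old} holds for every ring spectrum $E$ and every $n$.
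More generally, the genus can be replaced by any map $E\wedge MTG\to F$, for any $G$.
This includes the Atiyah--Bott--Shapiro maps of the $\mathrm{Pin}$-type symmetry classes of \cite{FH21}.
\end{ex}

\begin{ex}[Subsections \ref{subsec_string} and \ref{subsec_K}]
The theorems apply to twisted $\mathrm{TMF}$ on twisted string manifolds and to twisted $K$-theory on twisted $\mathrm{Spin}^c$-manifolds, naturally in the twist.
In the second case we also show that an anomaly map defined by eta invariants, of the kind considered in \cite{HL}, has the deformation class given by Theorem \ref{thm_intro_main}.
The twist may have infinite order.
\end{ex}

Several ideas below are borrowed.
The use of Picard groupoids to read off deformation classes is from \cite{HS,YY,Y2}.
Twisted differential cohomology is taken in the sense of Bunke and Nikolaus \cite{BN}.
For manifolds and finite-rank coefficients, the comparison between superconnections and local systems in Subsection \ref{subsec_exist} is the Riemann--Hilbert correspondence of Block and Smith \cite{BS}; see \cite{APQ} for a Chern--Weil version.
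Natural forms are computed in \cite{FH13,NS}, and the standard backgrounds are those of \cite{SSS}.
We construct pushforwards only to a point, since these are all that \eqref{eq_Phi_intro} uses.

Section \ref{sec_prelim} sets up the differential models.
Section \ref{sec_orient} proves Theorem \ref{thm_intro_exist}.
Section \ref{sec_main} constructs \eqref{eq_Phi_intro}, proves Theorem \ref{thm_intro_main}, and treats the examples.

\subsection{Notations and Conventions}
\begin{itemize}
\item $\Mfd$ is the site of finite-dimensional smooth manifolds without boundary. Only bordisms have boundary.
\item Sheaves, limits and colimits of spaces and spectra are meant in the $\infty$-categorical sense. The letter $H$ denotes the Eilenberg--MacLane functor from complexes to spectra.
\item A form with values in a vector space takes its values locally in a finite-dimensional subspace. For graded coefficients we use the total degree.
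\item For a spectrum $F$ we put $V_F^i=\pi_{-i}F\otimes\R$, and fix a map $\ch\colon F\to HV_F$ representing the Chern--Dold character.
\item For a homomorphism $\partial\colon A\to B$, the Picard groupoid $(A\to B)$ has objects $B$, and its morphisms $b\to b'$ are the $u\in A$ with $\partial u=b'-b$. A Picard functor to it is \emph{strict} if its monoidal constraints are zero.
\item For a spectrum $A$ we write $\cP_j(A)=\pi_{\le1}(\Omega^\infty\Sigma^{-j}A)$.
\end{itemize}

\section{Preliminaries on differential models}\label{sec_prelim}

\subsection{Sheaves of fields}
Let $\cB$ be a sheaf of spaces on $\Mfd$.
A point $x\in\cB(M)$ is called a \emph{field} on $M$, and the pairs $(M,x)$ form an $\infty$-category $\Mfd_{/\cB}$.
The homotopy type $|\cB|$ is the colimit of the spaces $M$ over $\Mfd_{/\cB}$, so a field has an underlying map $M\to|\cB|$.
Let $\A^j\subset\R^{j+1}$ be the affine span of the standard simplex.

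\begin{fact}[{\cite{BBP}}]\label{fact_BBP}
For every sheaf $\cB$ and manifold $M$, the natural map
$\colim_{[j]\in\Delta^{\mathrm{op}}}\cB(M\times\A^j)\to\Map(M,|\cB|)$ is an equivalence.
\end{fact}

The functor $\cB\mapsto|\cB|$ preserves colimits and finite products.
A local system of spectra $E$ on $|\cB|$ gives the sheaf $(M,x)\mapsto\Gamma(M;x^*E)$ on $\Mfd_{/\cB}$.
This identifies local systems with the sheaves that invert every morphism whose underlying smooth map is a homotopy equivalence.
Indeed, a sheaf is determined by its restriction to the objects with $M$ a Euclidean space, and the classifying space of these objects is $|\cB|$.
See \cite{BNV,ADH} for these foundations.
Sections over a sheaf $Y\to\cB$ are defined as limits over $\Mfd_{/Y}$.

For a local system $L$ of real vector spaces, let $\Omega(L)$ be the complex of sheaves $(M,x)\mapsto\Omega^*(M;x^*L)$.
Let $\Omega^p(\cB;L,L')$ be the space of natural linear maps from flat sections of $L$ to $\Omega^p(L')$.
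These spaces form a complex under $d$.
We abbreviate $\Omega^*(\cB;\R,L')$ to $\Omega^*(\cB;L')$; its elements are the forms $\omega(x)$ depending naturally on a field $x$.
Since $H\Omega(L')$ is the sheaf associated with the local system $HL'$, there is a comparison map
\begin{align}\label{eq_deRham}
H^*(\Omega^*(\cB;L,L'))\to H^*(|\cB|;\Hom(L,L')).
\end{align}

\begin{defn}\label{def_deRham}
The sheaf $\cB$ is \emph{de Rham for $(L,L')$} if \eqref{eq_deRham} is bijective.
\end{defn}

\subsection{The Anderson dual and its differential model}
For a spectrum $A$, the group $IA^m(\pt)=[A,\Sigma^mI\Z]$ lies in an exact sequence
\begin{multline}\label{eq_UCT}
\Hom(\pi_{m-1}A,\R)\to\Hom(\pi_{m-1}A,\R/\Z)\to[A,\Sigma^mI\Z]\\
\to\Hom(\pi_mA,\Z)\to0 .
\end{multline}

\begin{fact}[{\cite[Corollary B.17]{HS}, \cite[Fact 2.6]{YY}}]\label{fact_Pic}
The group $[A,\Sigma^mI\Z]$ is naturally the group of isomorphism classes of Picard functors $\cP_{m-1}(A)\to(\R\to\R/\Z)$.
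In \eqref{eq_UCT}, a character of $\pi_{m-1}A$ goes to the functor which is that character on objects and zero on morphisms, and a functor goes to its effect on automorphisms of the unit.
\end{fact}

Let $\cB$ be a background, with $\xi\colon|\cB|\to B\mathrm O$.
A \emph{$\cB$-cycle} of dimension $d$ is a closed $d$-manifold $M$ with a field $x$ and a stable isomorphism $x^*\xi\simeq TM-\underline\R^d$.
A \emph{bordism} $W\colon M_-\to M_+$ is a compact manifold with the same data on its interior, identified on open collars with the pullback of the data on $M_\pm$.

The Pontryagin--Thom collapse gives a map $[M]\colon S^d\to M^{-\xi}$, and hence an object of $\cP_d(MT\cB)$.
A bordism gives a path $[W]$ from $[M_-]$ to $[M_+]$ in $\Omega^\infty\Sigma^{-d}W^{-\xi}$.
Define $\hBord_d(\cB)$ to have the $\cB$-cycles as objects, with the morphisms of $\cP_d(MT\cB)$ between their images.
Its sum is disjoint union.

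\begin{lem}\label{lem_PT}
The functor $\hBord_d(\cB)\to\cP_d(MT\cB)$ is an equivalence of Picard groupoids, and every morphism is represented by a bordism.
\end{lem}
\begin{proof}
With continuous maps to $|\cB|$ in place of fields, this is the classical Pontryagin--Thom theorem.
By Fact \ref{fact_BBP}, every map from a manifold to $|\cB|$ is homotopic to the underlying map of a field.
This gives essential surjectivity.

Now take a topological bordism $W$ between two cycles.
Realize its map to $|\cB|$ by a field on a slightly larger open manifold.
After pulling back along a map that collapses a collar, the field is a product near $\partial W$.
Its boundary value is joined to the prescribed fields by a specified path in $\Map(\partial W,|\cB|)$.
By Fact \ref{fact_BBP}, this path is homotopic to a finite composite of equivalences of fields, fields on $\partial W\times\A^1$, and their reverses.
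Reparametrize these to be products near their ends and glue them to $W$ as collars, using the sheaf property.
\end{proof}

A closed natural form $\omega\in\Omega^m_\clo(\cB;\Ori(\xi))$ defines a map $\omega\colon MT\cB\to\Sigma^mH\R$, by the Thom isomorphism $S^\xi\wedge H\R\simeq H\Ori(\xi)$.
On a cycle $M$ of dimension $m-1$ the form is zero, so this map has a preferred null-homotopy on $M^{-\xi}$.
Hence a morphism of $\hBord_{m-1}(\cB)$ gives a loop in $K(\R,1)$, that is, a real number.
For a bordism $W$, this number is the pairing of the relative de Rham class of $\omega$ with the fundamental class of $(W,\partial W)$:
\begin{align}\label{eq_period}
\omega\circ[W]=\int_W\omega .
\end{align}
In particular $\int_W\omega$ depends only on the morphism, and is additive under composition.
The same holds for forms with values in a vector space.

\begin{defn}\label{def_model}
The group $\IO{}^m(\cB)$ consists of the pairs $(\omega,h)$, where $\omega\in\Omega^m_\clo(\cB;\Ori(\xi))$ and $h$ is an $\R/\Z$-valued function on $\cB$-cycles of dimension $m-1$, additive under disjoint union, such that
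\begin{align*}
h(M_+)-h(M_-)=\int_W\omega\pmod\Z
\end{align*}
for every bordism $W\colon M_-\to M_+$.
Such a pair is a strict Picard functor $\hBord_{m-1}(\cB)\to(\R\to\R/\Z)$, given by $M\mapsto h(M)$ and $W\mapsto\int_W\omega$.
Its \emph{deformation class} $I(\omega,h)\in[MT\cB,\Sigma^mI\Z]$ is the class of this functor under Fact \ref{fact_Pic} and Lemma \ref{lem_PT}.
\end{defn}

For structure groups $G=\{G_d\to\mathrm O(d)\}$ as in \cite{YY}, let $B_\nabla G$ be the colimit of the stacks $B_\nabla G_d$ of bundles with connection.
Then $MT(X\times B_\nabla G)=X^+\wedge MTG$.
The group $(\widehat{I\Omega^G_\dR})^m(X)$ of \cite{YY} is the subgroup of $\IO{}^m(X\times B_\nabla G)$ in which $\omega$ comes from $\Omega^m_\clo(X;H^\bullet(MTG;\R))$ by the Chern--Weil construction.
The map $I$ restricts to the one used there.

\subsection{Twisted differential cohomology}
By a \emph{superconnection} on a sheaf $\cT$ we mean a complex
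\begin{align*}
\cM=(\Omega(\cV),D),\qquad D=d+D_2+D_3+\cdots,\qquad D^2=0 .
\end{align*}
Here $\cV$ is a graded local system of real vector spaces, and $D_p$ is a natural $\Omega^*$-linear operator of total degree one which raises the form degree by $p$.
No finiteness or boundedness is imposed on $\cV$.

The parts $\cV^{\le i}$ give subcomplexes $\cM^{\le i}$, and we write $\cM^{\ge i}=\cM/\cM^{\le i-1}$.
On each manifold this filtration is finite in every degree, and its graded pieces are the de Rham complexes $\Omega(\cV^i)$.
So $H\cM$ inverts homotopy equivalences.
It is a sheaf, because the terms of $\cM$ are sheaves of modules over smooth functions \cite[Section 7]{BNV}.
Thus $H\cM$ is a local system of $H\R$-modules with $\pi_{-i}H\cM=\cV^i$.

\begin{defn}[{cf.\ \cite{BN}}]\label{def_twisted}
A \emph{differential refinement} $\widehat E$ of a local system of spectra $E$ on $|\cT|$ consists of a superconnection $\cM$ and a map $\ch\colon E\to H\cM$ inducing an equivalence $E\wedge H\R\simeq H\cM$.
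For $X\to\cT$, the group $\widehat E^k(X)$ is $\pi_0$ of the sections over $X$ of
\begin{align*}
\Omega^\infty\Sigma^kE\times_{\Omega^\infty\Sigma^kH\cM}\cM^k_\clo .
\end{align*}
A section, or \emph{cocycle}, is a triple $(s,\Theta,\eta)$, where $s$ is a section of $\Sigma^kE$, $\Theta$ is a $D$-closed form, and $\eta$ is a homotopy from $\ch(s)$ to $\Theta$.
We put $I(s,\Theta,\eta)=[s]$ and $R(s,\Theta,\eta)=\Theta$.
\end{defn}

For $\cT=\pt$ and $\cM=\Omega(V_E)$ these are the Hopkins--Singer groups \cite{HS}; see \cite[Section 4.4]{BNV}.
Over a background $\cB$, we refine $F^\xi:=S^\xi\wedge F$ by the complex $\Omega(\Ori(\xi)\otimes V_F)$, using $\ch\colon F\to HV_F$ and the Thom isomorphism.
A section of $\Sigma^kF^\xi$ over $\cB$ is the same as a map $MT\cB\to\Sigma^kF$.

\begin{defn}\label{def_orientation}
Let $q\colon\cB\to\cT$ and $\widehat E=(E,\cM,\ch)$ be as above.
A \emph{differential refinement} $\widehat\mu$ of an orientation $\mu\colon q^*E\to F^\xi$ consists of a natural $\Omega^*$-linear chain map
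$\mu_\dR\colon q^*\cM\to\Omega(\Ori(\xi)\otimes V_F)$
and a homotopy $\ch\circ\mu\simeq H\mu_\dR\circ\ch$.
\end{defn}

A differential refinement is a map between the diagrams in Definition \ref{def_twisted}.
It therefore induces homomorphisms $\widehat\mu\colon\widehat E^k(Y)\to\widehat{F^\xi}{}^k(Y)$, natural in $Y\to\cB$, which cover $\mu$ and $\mu_\dR$.

\section{Differential orientations}\label{sec_orient}

\subsection{The existence theorem}\label{subsec_exist}
For superconnections $\cM,\cM'$ on a sheaf $\cB$, let $\Hom_\Omega(\cM,\cM')$ be the complex of natural $\Omega^*$-linear maps.
Such a map is determined by its values on flat sections, so
\begin{align}\label{eq_Hom}
\Hom^r_\Omega(\cM,\cM')=\prod_{i,j}\Omega^{r+i-j}(\cB;\cV^i,\cV'^j).
\end{align}
The product over $j$ is correct because, for fixed $r$ and $i$, only finitely many $j$ contribute on a given manifold.
The evaluation $\Hom_\Omega(\cM,\cM')\otimes\cM\to\cM'$ is adjoint to a natural map to the spectrum of $H\R$-linear maps,
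\begin{align}\label{eq_RH}
H\Hom_\Omega(\cM,\cM')\to\mathrm{map}_{H\R}(H\cM,H\cM').
\end{align}

\begin{prop}\label{prop_RH}
If $\cB$ is de Rham for all pairs $(\cV^i,\cV'^j)$, then \eqref{eq_RH} is an equivalence.
\end{prop}
\begin{proof}
When $\cV$ and $\cV'$ are each concentrated in one degree, this is the hypothesis.
The sequences $\cM^{\le i}\to\cM\to\cM^{\ge i+1}$ split as graded $\Omega^*$-modules.
So both sides of \eqref{eq_RH} take them to fiber sequences, in either variable.
By induction the claim holds for bounded $\cV$ and $\cV'$.

Next let $\cV$ be bounded above and $\cV'$ bounded below.
Suppose that the coefficients of one superconnection lie in degrees $\le i$ and those of another in degrees $\ge j$.
Then both sides of \eqref{eq_RH} for this pair have no cohomology in degrees $r<j-i$.
On the left this follows from \eqref{eq_Hom}.
On the right it holds because the source is $(-i)$-connective and the target is $(-j)$-truncated.
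Thus, in a fixed range of degrees, neither side changes if we replace $\cM$ by $\cM^{\ge-N}$ and $\cM'$ by $\cM'^{\le N}$ with $N$ large.
This is the bounded case.

In general, $H\cM=\colim_N H\cM^{\le N}$ and $H\cM'=\lim_N H\cM'^{\ge-N}$, since on each manifold both systems stabilize in every degree.
The right side of \eqref{eq_RH} is then the limit of its values on the pairs $(\cM^{\le N},\cM'^{\ge-N})$.
By \eqref{eq_Hom}, $\Hom_\Omega(\cM,\cM')$ is the limit of the corresponding tower of complexes.
The maps in this tower are surjective, so its limit is a homotopy limit.
\end{proof}

\begin{thm}\label{thm_exist}
Let $E$ be a local system of spectra on $|\cT|$, and put $\cV^i=\pi_{-i}E\otimes\R$.
\begin{enumerate}
\item If $\cT$ is de Rham for all $(\cV^i,\cV^j)$, then $E$ has a differential refinement.
\item Fix a refinement $\widehat E$, a background $q\colon\cB\to\cT$ and a spectrum $F$.
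If $\cB$ is de Rham for all $(q^*\cV^i,\Ori(\xi)\otimes V_F^j)$, then every $\mu\colon q^*E\to F^\xi$ has a differential refinement.
The homotopy classes of refinements of $\mu$ form a torsor over $\cH^{-1}/d\cH^{-2}$, where
\begin{align*}
\cH=\Hom_\Omega(q^*\cM,\Omega(\Ori(\xi)\otimes V_F)).
\end{align*}
\item Conversely, suppose that every orientation has a differential refinement, for all $\widehat E$ over $\cT=\cB$ and all $F$.
Then $\cB$ is de Rham for $(L_\Q\otimes\R,\Ori(\xi)\otimes U)$, for every rational local system $L_\Q$ and every real vector space $U$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $C=E\wedge H\R$, and let $C^{[a,b]}$ be its Postnikov section with homotopy groups $\cV^a,\dots,\cV^b$.
We build superconnections $\cM^{[a,b]}$ with equivalences $H\cM^{[a,b]}\simeq C^{[a,b]}$.
Start from $\cM^{[0,0]}=\Omega(\cV^0)$ and enlarge the interval alternately at its two ends.

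The system $C^{[a,b+1]}$ is the extension classified by a map of degree one from $H\Omega(\cV^{b+1})$ to $C^{[a,b]}$.
Likewise $C^{[a-1,b]}$ is classified by a map of degree one from $C^{[a,b]}$ to $H\Omega(\cV^{a-1})$.
Proposition \ref{prop_RH} represents each of these maps by a cocycle in $\Hom^1_\Omega$.
Its components lower the degree in $\cV$, so they have form degree at least two.
Adding this cocycle to the differential of the direct sum gives the next superconnection, with an equivalence extending the previous one.

Each component of the differential is eventually constant, so we obtain a superconnection $\cM$ on all of $\cV$.
The sections $(H\cM)^{[-N,N]}$ and $C^{[-N,N]}$ are compatibly equivalent.
The Postnikov $t$-structure on local systems of $H\R$-modules is left and right complete, and hence $H\cM\simeq C$.

(2) Maps from $q^*E$ to an $H\R$-module are the same as $H\R$-linear maps from $q^*H\cM$.
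By Proposition \ref{prop_RH}, $\ch\circ\mu$ is thus a point of $\Omega^\infty H\cH$.
The space of refinements is the homotopy fiber of $\cH^0_\clo\to\Omega^\infty H\cH$ over this point.
This map is onto on components, so the fiber is nonempty.
The components of the fiber over a cocycle $z$ are the pairs $(z+dw,w)$ with $w\in\cH^{-1}/d\cH^{-2}$.

(3) Put $L=L_\Q\otimes\R$ and $L'=\Ori(\xi)\otimes U$.
A class in $H^p(|\cB|;\Hom(L,L'))$ is an orientation $HL_\Q\to F^\xi$ with $F=\Sigma^pHU$.
Refine $HL_\Q$ by $\Omega(L)$, and refine the orientation.
Composing $\mu_\dR$ with the multiplication $U\otimes_\Z\R\to U$ gives a closed natural form representing the class.
So \eqref{eq_deRham} is onto.

Let $\omega\in\Omega^p(\cB;L,L')$ be closed with zero class.
If $p=0$ then $\omega=0$.
If $p=1$ then $\omega$ is exact, by the long exact sequence obtained by mapping $L$ into $0\to L'\to\Omega^0(L')\to\Omega^1_\clo(L')\to0$.

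For $p\ge2$, let $\cM$ have $\cV^0=L$, $\cV^{1-p}=L'$ and $D=d+\omega$.
The extension $H\cM$ splits, because its class is $\pm[\omega]=0$.
Write $U=U_\Q\otimes\R$ and $F=\Sigma^{p-1}HU_\Q$.
A splitting makes $\cM$ a refinement of $E=HL_\Q\vee F^\xi$.
Refine the projection $\mu\colon E\to F^\xi$.
On $L'$ the map $\mu_\dR$ has form degree zero, so it equals the map induced on homotopy groups, which is the identity.
On $L$ it is an element $\alpha\in\Omega^{p-1}(\cB;L,L')$.
For a flat section $v$ of $L$ we get $d\alpha(v)=\mu_\dR(Dv)=\omega(v)$.
So $\omega$ is exact.
\end{proof}

\begin{rem}
The condition can fail.
For the stack of principal $\Z$-bundles, every field is locally pulled back from a point.
All natural forms of positive degree therefore vanish, whereas the homotopy type is a circle.
\end{rem}

\subsection{Backgrounds satisfying the de Rham theorem}
Let $\hH^{p+1}$ be the sheaf of ordinary differential cocycles of degree $p+1$.
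It is given by the Deligne complex $\Z\to\Omega^0\to\dots\to\Omega^p$, with $\Omega^p$ in degree zero, and $|\hH^{p+1}|=K(\Z,p+1)$.
The inclusion $a\colon\Omega^p\to\hH^{p+1}$ is locally surjective, with fiber $\hH^p$.

\begin{defn}\label{def_GS}
Let $p\ge2$, and let $\widehat\kappa\colon\cB\to\hH^{p+1}$ have curvature $\kappa$.
The \emph{Green--Schwarz extension} of $\cB$ by $\widehat\kappa$ is $\cB'=\cB\times_{\hH^{p+1}}\Omega^p$.
Its tautological $p$-form $\zeta$ satisfies $d\zeta=\kappa$.
A sheaf is \emph{standard} if it is obtained from some $Z\times B_\nabla G$ by finitely many such extensions.
\end{defn}

The map $\cB'\to\cB$ is a principal $\hH^p$-bundle.
Since $|-|$ preserves colimits and finite products, and $|\Omega^p|$ is contractible, $|\cB'|$ is the homotopy fiber of $|\cB|\to K(\Z,p+1)$.
In particular $|\cB'|$ and $|\cB|$ have the same fundamental groupoid.
Taking $\widehat\kappa=0$ gives $\cB'=\cB\times\hH^p$, so higher abelian gauge fields are included.

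\begin{prop}\label{prop_standard}
A standard sheaf is de Rham for every pair $(L,L')$ on which $\pi_1(BG)$ acts through a finite group.
\end{prop}
\begin{proof}
\emph{Step 1: the sheaf $Z\times B_\nabla G$.}
As $O$ runs over the open subsets of $Z$, the complexes $\Omega^*(O\times B_\nabla G;L,L')$ form a nonnegatively graded complex of fine sheaves.
So both sides of the comparison satisfy descent on $Z$.
Using a good cover, we may assume that $Z$ is a Euclidean space.

Then $L$ and $L'$ are representations of a finite quotient $\pi$ of $\pi_1(BG)$.
Let $G'_d$ be the kernel of $G_d\to\pi$.
Both sides of \eqref{eq_deRham} arise from those for $Z\times B_\nabla G'$ and $(\R,L')$ by applying the exact functor $\Hom(L,-)^\pi$.
We may thus assume that $L=\R$ and that $L'$ is constant.

By \cite[Theorem 7.28]{FH13}, applied to the trivial action on $Z$, every natural form is a Chern--Weil form:
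\begin{align}\label{eq_FH}
\Omega^*(Z\times B_\nabla G_d;L')=\Omega^*(Z;L')\otimes(\mathrm{Sym}\,\mathfrak g_d^*)^{G_d}.
\end{align}
The reference treats $L'=\R$, and in general we apply it to each coordinate in a basis of $L'$.
The resulting coefficients are locally finite on $Z$.
To see this, evaluate on $Z\times\R^N$ with a connection on $\R^N$ for which the Chern--Weil map at the origin is injective in the relevant degrees.

Since $G_d$ is compact, \eqref{eq_FH} computes $H^*(BG_d;L')$.
The invariant polynomials of a given degree form a finite-dimensional space, so the tower \eqref{eq_FH} is Mittag--Leffler in each degree.
Its limit over $d$ is therefore a homotopy limit, and computes $H^*(BG;L')$.

\emph{Step 2: natural forms on $M\times\hH^p$, for $p\ge2$.}
We claim that each has a unique expression as a polynomial in the curvature $\zeta$, with coefficients in $\Omega^*(M;L')$; compare \cite{NS}.
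Here $\zeta^2=0$ if $p$ is odd.

Every section of $\hH^p$ is locally pulled back from the section
\begin{align*}
u_s=a\Big(\sum_{i=1}^s x^i_1\,dx^i_2\cdots dx^i_p\Big)\quad\text{on }(\R^p)^s,
\end{align*}
for some $s$.
Its curvature is $\sum_i\mathrm{vol}_i$.
A translation, or an element of $\mathrm{SL}_p(\R)$ acting on one factor, changes the displayed $(p-1)$-form by a closed form.
That form is exact since $p\ge2$, so the class of $u_s$ is unchanged.
The only forms on $\R^p$ invariant under these transformations are the combinations of $1$ and $\mathrm{vol}$.
Hence a natural form takes a value
\begin{align*}
\sum_{i_1<\dots<i_r}\theta_{i_1\dots i_r}\wedge\mathrm{vol}_{i_1}\wedge\dots\wedge\mathrm{vol}_{i_r},
\qquad\theta_{i_1\dots i_r}\in\Omega^*(M;L'),
\end{align*}
on $M\times(\R^p)^s$.
Restricting to products of some of the factors shows that $\theta_{i_1\dots i_r}=\theta_r$ depends only on $r$.
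If $p$ is odd, exchanging two factors gives $\theta_r=0$ for $r\ge2$.
So the form is $\sum_r\theta_r\wedge\zeta^r/r!$.
The same evaluation shows that the $\theta_r$ are unique.

\emph{Step 3: extensions.}
Let $\rho\colon\cB'\to\cB$ be a Green--Schwarz extension, and suppose that $\cB$ is de Rham for $(L,L')$.
Over a Euclidean space $M\to\cB$ the bundle $\rho$ has a section, with form $\zeta_0$ say.
This identifies $M\times_\cB\cB'$ with $M\times\hH^p$, with curvature $\zeta-\zeta_0$.
By Step 2, the underived direct image of $\Omega(L')$ under $\rho$ is the superconnection
\begin{align*}
\cM'=(\Omega(L'\otimes\R[\zeta]),\ d+\kappa\,\partial_\zeta)\quad\text{on }\cB .
\end{align*}
On $M$ its cohomology is $L'\otimes\R[\zeta-\zeta_0]=H^*(K(\Z,p);L')$.
Thus the natural map from $H\cM'$ to the derived direct image $\rho_*HL'$ is an equivalence.
Now $\Omega^*(\cB';L,L')=\Hom_\Omega(\Omega(L),\cM')$.
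By Proposition \ref{prop_RH}, this complex computes
$\mathrm{map}_{H\R}(HL,\rho_*HL')=\mathrm{map}_{H\R}(\rho^*HL,HL')$.
So $\cB'$ is de Rham for $(L,L')$.
\end{proof}

For an arbitrary space one can use Sullivan's simplicial forms \cite{Su}.

\begin{prop}\label{prop_simplicial}
Every space is the homotopy type of a sheaf which is de Rham for all pairs.
\end{prop}
\begin{proof}
For a simplicial set $K$, let $\mathcal R(K)$ be the colimit of the sheaves $\A^j$ over the simplices $\Delta^j\to K$.
Then $|\mathcal R(K)|\simeq K$, and a natural form is a compatible family of forms indexed by the simplices.

The faces of $\A^j$ are locally coordinate hyperplanes.
Compatible forms on them extend to $\A^j$, locally by inclusion--exclusion over coordinate projections and globally by a partition of unity.
So, on simplicial sets over $K$, the functor $\Omega^*(\mathcal R(-);L,L')$ takes inclusions to surjections and colimits to limits.
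The map \eqref{eq_deRham} is bijective for a simplex, by the Poincar\'e lemma.
Induction over the skeleta and passage to the limit finish the proof.
\end{proof}

\section{Twisted pushforwards and the Anderson duality}\label{sec_main}

In this section no de Rham condition is assumed, except in the examples.
Fix a spectrum $F$ and integers $k,n$, and put $m=k+n$.

\subsection{Differential pushforwards to a point}
We use the familiar observation that a differential class whose curvature vanishes for dimension reasons can be integrated topologically.
Only one component of the curvature has to vanish for this.
Put
\begin{align*}
U=V_F^{-n},\qquad F'=\mathrm{fib}(\ch_U\colon F\to\Sigma^nHU),
\end{align*}
where a subscript $U$ denotes projection to the summand $U$ of $V_F$.

By Definition \ref{def_twisted}, $\widehat F^{1-n}(\pt)$ is $\pi_0$ of the fiber of
\begin{align*}
\Omega^\infty\Sigma^{1-n}F\to\prod_{i\ge1}K(V_F^{1-n-i},i).
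\end{align*}
The factors with $i\ge2$ are simply connected and do not affect $\pi_0$.
Hence
\begin{align}\label{eq_point}
\widehat F^{1-n}(\pt)=\pi_{n-1}F' ,
\end{align}
and there is an exact sequence
\begin{align}\label{eq_point_exact}
\pi_nF\to U\xrightarrow{a}\widehat F^{1-n}(\pt)\xrightarrow{I}\pi_{n-1}F\to0 .
\end{align}
We normalize the sign of $a$ as follows.
Let $z,z'$ be points of $\Omega^\infty\Sigma^{1-n}F'$, and let $\gamma$ be a path between their images in $\Omega^\infty\Sigma^{1-n}F$.
The null-homotopies contained in $z$ and $z'$ close $\ch_U(\gamma)$ up to a loop in $K(U,1)$, whose class we call $\ev(\gamma)\in U$.
Then
\begin{align}\label{eq_ev}
[z']-[z]=a(\ev(\gamma)).
\end{align}

\begin{defn}\label{def_push}
Let $M$ be a $\cB$-cycle of dimension $m-1$, and let $y=(s,\Theta,\eta)$ be a cocycle for $\widehat{F^\xi}{}^k(M)$.
The component $\Theta_U$ is an $m$-form on $M$, so it is zero.
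Thus $\eta_U$ is a null-homotopy of $\ch_U\circ s$, and $(s,\eta_U)$ is a map $s'_M\colon M^{-\xi}\to\Sigma^kF'$.
We set
\begin{align*}
\int_My:=[s'_M\circ[M]]\in\pi_{n-1}F'=\widehat F^{k-\dim M}(\pt).
\end{align*}
For a differential orientation $\widehat\mu$, the \emph{differential pushforward} is
\begin{align*}
(p_M)_*:=\int_M\circ\ \widehat\mu\colon\widehat E^k(M)\to\widehat F^{k-\dim M}(\pt).
\end{align*}
\end{defn}

The assignment $y\mapsto s'_M$ is a map of infinite loop spaces, so $\int_M$ is a well-defined homomorphism.
It refines the topological pushforward $s\mapsto s\circ[M]$.

\begin{lem}[Bordism formula]\label{lem_bordism}
Let $W\colon M_-\to M_+$ be a bordism of dimension $m$.
Let $y=(s,\Theta,\eta)$ be a cocycle on its interior, identified on the collars with the pullbacks of cocycles $y_\pm$ on $M_\pm$.
Then
\begin{align*}
\ev(s\circ[W])=\int_W\Theta_U,\qquad
\int_{M_+}y_+-\int_{M_-}y_-=a\Big(\int_W\Theta_U\Big).
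\end{align*}
\end{lem}
\begin{proof}
The path $s\circ[W]$ joins the images of the points $s'_{M_\pm}\circ[M_\pm]$.
The loop defining $\ev(s\circ[W])$ is $\ch_U\circ s\circ[W]$, closed up at its ends by $\eta_U\circ[M_\pm]$.
The homotopy $\eta_U\circ[W]$ deforms it to the loop $\Theta_U\circ[W]$.
By \eqref{eq_period}, the class of this loop is $\int_W\Theta_U$.
The second identity now follows from \eqref{eq_ev}.
\end{proof}

\subsection{Pushforwards as Picard functors}
Let $\cQ$ be the groupoid with the objects of $\cP_{n-1}(F')$, and with the morphisms of $\cP_{n-1}(F)$ between their images.
It is a Picard groupoid, whose sum and constraints come from $\cP_{n-1}(F')$.
The functor $\cQ\to\cP_{n-1}(F)$ is an equivalence, since $\pi_{n-1}F'\to\pi_{n-1}F$ is onto.

The function $\ev$ is additive under composition and sum.
It vanishes on the morphisms which come from $\cP_{n-1}(F')$.
By \eqref{eq_ev}, the assignments $z\mapsto[z]$ and $\gamma\mapsto\ev(\gamma)$ therefore form a strict Picard functor on $\cQ$.
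We obtain
\begin{align}\label{eq_ev_functor}
\ev\colon\cP_{n-1}(F)\simeq\cQ\to\big(U\xrightarrow{a}\widehat F^{1-n}(\pt)\big).
\end{align}

\begin{prop}\label{prop_functor}
Let $y=(s,\Theta,\eta)$ be a cocycle for $\widehat{F^\xi}{}^k(\cB)$.
The assignments $M\mapsto\int_My$ and $W\mapsto\int_W\Theta_U$ define a strict Picard functor $T_y$ on $\hBord_{m-1}(\cB)$.
As a Picard functor, $T_y$ is isomorphic to
\begin{align*}
\hBord_{m-1}(\cB)\simeq\cP_{m-1}(MT\cB)\xrightarrow{s}\cP_{n-1}(F)\xrightarrow{\ev}\big(U\to\widehat F^{1-n}(\pt)\big).
\end{align*}
\end{prop}
\begin{proof}
The composite to $\cP_{n-1}(F)$ sends $M$ to $s\circ[M]$.
This point has the lift $s'_M\circ[M]$ to $F'$.
Since $\cQ\to\cP_{n-1}(F)$ is fully faithful, these lifts determine a lift $\widetilde s\colon\hBord_{m-1}(\cB)\to\cQ$ as a Picard functor.
By Definition \ref{def_push}, $\ev\circ\widetilde s$ agrees with $T_y$ on objects.
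By Lemmas \ref{lem_PT} and \ref{lem_bordism}, it agrees with $T_y$ on morphisms.

It remains to show that the monoidal constraint of $\ev\circ\widetilde s$ is zero.
For $N=M\sqcup M'$, the constraint of the Pontryagin--Thom functor is a path $c$ from $[M]+[M']$ to $[N]$, which already lies in $\Omega^\infty\Sigma^{1-m}N^{-\xi}$.
The constraint of $\widetilde s$ is $s\circ c$.
The map $s'_N$ restricts to $s'_M$ and $s'_{M'}$, because all three are restrictions of the single cocycle $y$.
So $s'_N\circ c$ lifts this constraint to a morphism of $\cP_{n-1}(F')$, and $\ev$ sends it to zero.
\end{proof}

\subsection{The construction and the proof}
The following group is the value at a point of the differential Anderson dual of \cite{Y3}.

\begin{defn}\label{def_char}
Let $\widehat{IF}{}^n(\pt)$ be the group of pairs $\widehat\beta=(\beta_\R,\beta_{\R/\Z})$, where $\beta_\R\colon U\to\R$ is $\R$-linear, $\beta_{\R/\Z}\colon\widehat F^{1-n}(\pt)\to\R/\Z$ is a homomorphism, and $\beta_{\R/\Z}\circ a=\beta_\R\bmod\Z$.
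Such a pair is a strict Picard functor $(U\to\widehat F^{1-n}(\pt))\to(\R\to\R/\Z)$.
We let $I(\widehat\beta)\in IF^n(\pt)$ be the class of $\widehat\beta\circ\ev$ under Fact \ref{fact_Pic}.
\end{defn}

\begin{lem}\label{lem_char}
The map $I\colon\widehat{IF}{}^n(\pt)\to IF^n(\pt)$ is a split surjection with kernel
$\Hom(\pi_{n-1}F,\R)/\Hom(\pi_{n-1}F,\Z)$.
It is bijective if and only if $V_F^{1-n}=0$.
\end{lem}
\begin{proof}
By \eqref{eq_point_exact} and the injectivity of $\R/\Z$, the sequence
\begin{align*}
0\to\Hom(\pi_{n-1}F,\R/\Z)\to\widehat{IF}{}^n(\pt)\to\Hom(\pi_nF,\Z)\to0
\end{align*}
is exact.
By Fact \ref{fact_Pic}, $I$ maps it to \eqref{eq_UCT} by the identity on both ends.
So $I$ is onto, and its kernel is the image of $\Hom(\pi_{n-1}F,\R)$.
This group is divisible, which gives the splitting.
It vanishes exactly when $\pi_{n-1}F$ is torsion.
\end{proof}

In general no splitting is natural in $F$.
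For $F=H(\Z\oplus\Z/2)$ and $n=1$, the lifts of the nonzero element of $IF^1(\pt)=\Z/2$ are the characters $\chi$ with $\chi(0,1)=1/2$.
None of them is invariant under the automorphism $(u,v)\mapsto(u,u+v)$.
For this reason we state the theorem with $\widehat{IF}{}^n(\pt)$.

\begin{defn}\label{def_Phi}
Let $q\colon\cB\to\cT$, $\widehat E$ and $\widehat\mu$ be as in Definition \ref{def_orientation}, and let $X$ be a sheaf over $\cT$.
A $\cB_X$-cycle $M$ comes with a map $f\colon M\to X$.
For $\widehat e\in\widehat E^k(X)$ and $\widehat\beta\in\widehat{IF}{}^n(\pt)$, define $\Phi_{\widehat\mu}(\widehat e\otimes\widehat\beta)=(\omega,h)$ by
\begin{align*}
\omega=\beta_\R\big((\mu_\dR R(\widehat e))_U\big),\qquad
h(M)=\beta_{\R/\Z}\big((p_M)_*f^*\widehat e\big).
\end{align*}
\end{defn}

By Lemma \ref{lem_bordism} this pair lies in $\IO{}^{k+n}(\cB_X)$.
It is additive in $\widehat e$ and in $\widehat\beta$, and natural in $X$.

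\begin{thm}[{=Theorem \ref{thm_intro_main}}]\label{thm_main}
Put $e=I(\widehat e)$ and $\beta=I(\widehat\beta)$.
Then
\begin{align*}
I(\Phi_{\widehat\mu}(\widehat e\otimes\widehat\beta))=\beta\circ\mu(e)\quad\text{in }[MT\cB_X,\Sigma^{k+n}I\Z].
\end{align*}
\end{thm}
\begin{proof}
Choose a cocycle for $\widehat e$, pull it back to $\cB_X$, and apply $\widehat\mu$.
The result is a cocycle $y=(s,\Theta,\eta)$ for $\widehat{F^\xi}{}^k(\cB_X)$, with $[s]=\mu(e)$ and $\Theta=\mu_\dR R(\widehat e)$.
By Definition \ref{def_Phi}, the Picard functor of $\Phi_{\widehat\mu}(\widehat e\otimes\widehat\beta)$ is $\widehat\beta\circ T_y$.
By Proposition \ref{prop_functor}, it is isomorphic to $(\widehat\beta\circ\ev)\circ s$.
The functor $\widehat\beta\circ\ev$ represents $\beta$.
The claim follows from the naturality in Fact \ref{fact_Pic}.
\end{proof}

The construction accounts for all partition functions.
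Take $F=I\Z$ and $n=0$.
Since $\pi_0I\Z=\Z$ and $\pi_{-1}I\Z=0$, we have $U=\R$ and $\widehat F^1(\pt)=\R/\Z$.
The pair $\widehat1=(\mathrm{id},\mathrm{id})$ has $I(\widehat1)=\mathrm{id}_{I\Z}$.
Take also $X=\cT=\cB$, $\widehat E=\widehat{F^\xi}$ and $\widehat\mu=\mathrm{id}$.

\begin{prop}\label{prop_converse}
For every background $\cB$, the map
$\Phi=\Phi_{\mathrm{id}}(-\otimes\widehat1)\colon\widehat{I\Z^\xi}{}^m(\cB)\to\IO{}^m(\cB)$
is an isomorphism.
\end{prop}
\begin{proof}
The map $\Phi$ preserves curvatures by definition, and deformation classes by Theorem \ref{thm_main}.
A cocycle $(0,0,\eta)$ is given by a class $\eta\in H^{m-1}(MT\cB;\R)=\Hom(\pi_{m-1}MT\cB,\R)$.
By Definition \ref{def_push}, its image is $(0,\pm\eta\bmod\Z)$.

If $\Phi(y)=0$, then $y$ is equivalent to a cocycle $(0,0,\eta)$ with $\eta$ integer-valued.
By \eqref{eq_UCT}, $\eta$ lifts to a map $MT\cB\to\Sigma^{m-1}I\Z$, so $y=0$.

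Given $(\omega,h)$, put $b=I(\omega,h)$.
The real class of $b$ is that of $\omega$, by Fact \ref{fact_Pic} and \eqref{eq_period}.
So there is a cocycle $y=(b,\omega,\eta)$.
The difference $(\omega,h)-\Phi(y)$ is a pair $(0,\chi)$ with zero deformation class.
By \eqref{eq_UCT}, $\chi$ lifts to $\R$, so this pair is in the image of $\Phi$.
\end{proof}

\subsection{Examples}

\subsubsection{The untwisted case}\label{subsec_untwisted}
Take $\cT=\pt$ and $\cB=B_\nabla G$.
An orientation is then a map of spectra $\mu\colon E\wedge MTG\to F$.
The group $\pi_1(BG)$ acts on the coefficients only through $\Ori(\xi)$.
So Theorem \ref{thm_exist} and Proposition \ref{prop_standard} give a refinement of $\mu$.

By \eqref{eq_FH}, the complex $\cH$ is $\Hom(V_E,H^\bullet(MTG;V_F))$ with zero differential.
Hence $\mu_\dR$ is the Chern--Weil form of the Chern--Dold character of $\mu$, and $\Phi_{\widehat\mu}$ takes values in the groups of \cite{YY}.
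Choosing a splitting in Lemma \ref{lem_char}, we obtain the following.

\begin{cor}\label{cor_untwisted}
For all $G$, all spectra $E,F$, all $\mu\colon E\wedge MTG\to F$ and all $n$, differential pushforwards define a natural transformation
\begin{align*}
\widehat E^*(-)\otimes IF^n(\pt)\to(\widehat{I\Omega^G_\dR})^{*+n}(-).
\end{align*}
The image of $\widehat e\otimes\beta$ has deformation class $\beta\circ\mu\circ(e\wedge\mathrm{id}_{MTG})$.
\end{cor}

For a multiplicative genus, $\mu_\dR$ is multiplication by $\ch(\mathcal G)$, and the class is \eqref{eq_old}.
Ring spectra which are not rationally even, such as the algebraic $K$-theory of a number ring, are now allowed.
So are the maps $KO\wedge MTH(s)\to\Sigma^{-s}KO$ of \cite[Section 9]{FH21}, where $H(s)$ is for example $\mathrm{Pin}^\pm$.
By Proposition \ref{prop_simplicial}, $BG$ may also be replaced by any space over $B\mathrm O$, with the target given by Definition \ref{def_model}.

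\begin{rem}
In the setting of \cite{Y2} we have $\cH^{-1}=0$ and $\widehat{IE}{}^n(\pt)=IE^n(\pt)$, so no choices remain.
For even $k$ and $n$, one can check as follows that our transformation equals $\Phi_{\mathcal G}$.
The two have the same curvature.
By naturality and the bordism formula, their difference is then given by a character $\chi$ of $\Omega^G_{k+n-1}(\Omega^\infty\Sigma^kE)$.
This group is torsion, since $\Omega^\infty\Sigma^kE$ and $MTG$ have rational homology only in even degrees.
Each of its elements comes from a torsion class over a finite complex, and hence over a manifold $X$.
The deformation classes agree on $X$, so $\chi$ lifts to $\R$ there and vanishes on torsion.
Thus $\chi=0$.
\end{rem}

\subsubsection{Twisted string structures}\label{subsec_string}
Take $\cT=\hH^4$, with tautological cocycle $\widehat\tau$.
Let $\cB$ be the Green--Schwarz extension of $\cT\times B_\nabla\mathrm{Spin}$ by $\frac12\widehat p_1-\widehat\tau$.
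Ando, Blumberg and Gepner \cite{ABG} construct twisted $\mathrm{TMF}$ as a local system $E$ on $K(\Z,4)$.
They also construct the twisted string orientation $\mu\colon q^*E\simeq S^\xi\wedge\mathrm{TMF}$.

Both $\cT$ and $\cB$ are standard with simply connected homotopy type, so $E$ and $\mu$ have differential refinements.
For every $\beta\in I\mathrm{TMF}^n(\pt)$, a lift $\widehat\beta$ thus gives a transformation from twisted differential $\mathrm{TMF}$ to partition functions on twisted string manifolds.
It is natural in $(X,\widehat\tau)$, and its deformation class is $\beta\circ\mu(e)$.

\subsubsection{Twisted $K$-theory and eta invariants}\label{subsec_K}
Take $\cT=\hH^3$, and let $\cB$ be the Green--Schwarz extension of $\cT\times B_\nabla\mathrm{SO}$ by $\widehat W_3-\widehat\tau$.
For a manifold $X$ with a gerbe with connection $\widehat\tau$, the $\cB_X$-cycles are differential twisted $\mathrm{Spin}^c$-manifolds over $X$.
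The space $|\cB_X|$ is the homotopy fiber product $X\times_{K(\Z,3)}B\mathrm{SO}$.

A cycle carries a twisted spinor bundle $S$.
If $\mathcal E$ is a finite-rank module over the inverse gerbe on $X$, then $S\otimes f^*\mathcal E$ is an ordinary Clifford module.
Let $E$ be $K$-theory twisted by $-\tau$, and let $\mu\colon q^*E\to S^\xi\wedge K$ be the twisted Atiyah--Bott--Shapiro orientation \cite{Wang,ABG}.
It sends $[\mathcal E]$ to the symbol class of this Clifford module.
Let $\gamma\in IK^{2j}(\pt)\cong\Z$ be the generator for which $\gamma\circ\mu[\mathcal E]$ gives the index on closed $2j$-manifolds.
As before, Theorems \ref{thm_exist} and \ref{thm_main} give a transformation
\begin{align}\label{eq_twistedK}
\widehat K^0(X,-\widehat\tau)\to\IO{}^{2j}(\cB_X),
\end{align}
natural in $(X,\widehat\tau)$, with deformation class $\gamma\circ\mu(e)$.

Han and Li \cite{HL} construct a map of the shape \eqref{eq_twistedK} analytically.
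We now show that such a map has the same deformation class.
Only its values on finite-rank modules are used, so the result does not depend on how modules of infinite rank are treated.

Call $(\omega,h)$ an \emph{eta element} for $\mathcal E$ if the following holds for some connection on $\mathcal E$.
On cycles and bordisms carrying the Levi-Civita connection, $\omega$ is the index density and $h$ is the reduced eta invariant $\overline\eta$ of the Dirac operator on $S\otimes f^*\mathcal E$.

\begin{fact}[{\cite{APS,FM}}]\label{fact_FM}
Let $W$ be a compact even-dimensional Riemannian manifold whose boundary consists of $\ell$ copies of $M$.
Let $\overline W$ be obtained by identifying these copies.
Consider a Dirac operator on a graded Clifford module, with index density $\omega$, which is a product near the boundary and is the same on all copies of $M$.
Then $\int_W\omega-\ell\,\overline\eta(M)$ is an integer.
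Modulo $\ell$ it equals the topological index of the symbol, under the Pontryagin--Thom pushforward $K_c(T\overline W)\to\Z/\ell$.
\end{fact}

\begin{prop}\label{prop_eta}
Let $\widehat K^0$ be any differential extension of twisted $K$-theory on manifolds of finite homotopy type.
Let $\Psi$ be a natural homomorphism of the shape \eqref{eq_twistedK}.
Assume that $\Psi$ sends topologically trivial classes into the kernel of $I$.
Assume also that, for each finite-rank module $\mathcal E$, it sends some lift of $[\mathcal E]$ to an eta element for $\mathcal E$.
Then $I(\Psi(\widehat e))=\gamma\circ\mu(e)$ for all $\widehat e$ and all twists.
\end{prop}
\begin{proof}
The difference $\Delta(e)=I(\Psi(\widehat e))-\gamma\circ\mu(e)$ depends only on $e$, and is additive and natural.

A cycle $M$ with a bordism $W\colon\varnothing\to M^{\sqcup\ell}$ gives a map $S^{2j-1}\cup_\ell D^{2j}\to MT\cB_X$.
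Pulling back a class $b\in[MT\cB_X,\Sigma^{2j}I\Z]$ along it gives $b(W)\in\Z/\ell$.
Suppose $b=I(\omega,h)$, and let $t\in\R$ lift $h(M)$.
Then $t$ is a trivialization of the object $h(M)$ of $(\R\to\R/\Z)$, and Fact \ref{fact_Pic} gives
\begin{align}\label{eq_modl}
b(W)=\int_W\omega-\ell t\pmod\ell .
\end{align}

We first show that $\Delta(e)(W)=0$.
If $e=[\mathcal E]$ has finite rank, equip $M$ and $W$ with Levi-Civita connections.
Then \eqref{eq_modl} for the eta element is the analytic side of Fact \ref{fact_FM}, and $(\gamma\circ\mu(e))(W)$ is the topological side.

For general $e$, note that the twist pulls back to the torsion class $W_3(T\overline W)$ on the finite complex $\overline W$.
Choose a manifold $X'\simeq\overline W$ and a smooth map $g\colon X'\to X$ representing $\overline W\to X$.
The map $\overline W\to|\cB_X|$ lifts to $|\cB_{X'}|$, by the description of these spaces as homotopy fiber products.
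Since $g^*\tau$ is torsion, $g^*e$ is a difference of classes of finite-rank modules \cite{BCMMS}.
By naturality, $\Delta(e)(W)=\Delta(g^*e)(W)=0$.

Taking $M$ empty and $\ell$ arbitrary shows that $\Delta(e)$ vanishes on $\pi_{2j}MT\cB_X$.
By \eqref{eq_UCT}, $\Delta(e)=I(0,\chi)$ for a character $\chi$ of $\pi_{2j-1}MT\cB_X$.
By \eqref{eq_modl}, $\chi$ vanishes on torsion.
This group is finitely generated, because $|\cB_X|$ is a $B\mathrm{Spin}^c$-bundle over $X$.
Hence $\chi$ lifts to $\R$, and $\Delta(e)=0$.
\end{proof}

\end{document}
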